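\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\Vert #1\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Conservation and recovery of analyticity]{Conservation and recovery of the radius of spatial analyticity for generalized KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Gevrey type in time of a solution to a generalized Korteweg-de Vries equation is conserved, and that it dominates the radius of spatial analyticity. For the defocusing equations with odd power $p\ge5$ and data of any size, the radius converges to this conserved quantity, and the solution returns to the Gevrey space in which it started. The best earlier bound, due to Baldasso and Correia, allowed the radius to decay like $t^{-1/2-\varepsilon}$. We also show that temporary losses of analyticity do occur, and we find the asymptotic radius of solutions that resolve into solitons and radiation.
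\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the generalized Korteweg-de Vries equation
\begin{equation}\label{gkdv}
\begin{cases}
u_t+u_{xxx}+f(u)_x=0,\qquad t,x\in\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $f(u)=\sum_{q=2}^p a_qu^q$ is a real polynomial of degree $p\ge2$. By a \emph{solution} on an interval $I$ we mean a real-valued one that lies in $C(I;H^m)$ for every $m$. Solutions are unique, and they can be continued as long as their $H^1$ norm stays bounded \cite{KPV91,KPV93}.

We measure analyticity in the Gevrey spaces $G^{\sigma,s}$, with norm
\[
\norm{\phi}_{G^{\sigma,s}}=\norm{e^{\sigma|D|}\phi}_{H^s(\R)},\qquad D=-i\partial_x.
\]
By the Paley-Wiener theorem \cite{Katz}, $\phi\in G^{\sigma,s}$ if and only if $\phi$ extends holomorphically to the strip $S_\sigma=\{|\Im z|<\sigma\}$ with bounded $H^s$ norms on horizontal lines. The \emph{radius of analyticity}
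\[
\sigma(\phi)=\sup\{\sigma\ge0:\phi\in G^{\sigma,s}\}
\]
of $\phi\in\bigcap_m H^m$ does not depend on $s$. The question, as posed by Selberg and da Silva \cite{SdS}, is how $\sigma(u(t))$ evolves.

The space $G^{\sigma,s}$ is preserved for a short time \cite{GK}. For long times, Bona, Gruji\'c and Kalisch \cite{BGK} obtained algebraic lower bounds on the radius. For the KdV equation, the method of almost conservation laws gave the bounds $t^{-4/3-\varepsilon}$ \cite{SdS}, $t^{-4/3}$ \cite{Tes} and $t^{-1/4}$ \cite{HW}; see \cite{ST} for the quartic equation and \cite{AK} for periodic problems. For the defocusing equations $f=-u^p$ with $p\ge5$ odd, the bounds of \cite{BGK,BP} were improved to $t^{-1/2-\varepsilon}$ by Baldasso and Correia \cite{BC}. Inverse spectral methods give more for KdV itself \cite{DT,KP}, but they are not available for higher powers. Huang and Wang \cite{HW} ask whether the solution stays in its initial Gevrey space, and they identify the lack of a conservation law as the main obstacle.

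We find such a law by counting time derivatives instead of space derivatives. Using the equation, write $\partial_t^ku=\mathcal D_k(u)$, where $\mathcal D_k$ is a polynomial in $u$ and its $x$-derivatives. Set
\[
N_\sigma(\phi)^2=\sum_{k\ge0}w_k^2\norm{\mathcal D_k(\phi)}_{H^1}^2,\qquad
w_k=\frac{(2\sigma)^{3k}}{\sqrt{(6k)!}},
\]
and
\[
\rho(\phi)=\sup\{\sigma\ge0: N_\sigma(\phi)<\infty\}
=\liminf_{k\to\infty}\left(\frac{(3k)!}{\norm{\mathcal D_k(\phi)}_{H^1}}\right)^{1/(3k)}.
\]
For the linear equation, $N_\sigma$ is equivalent to the $G^{\sigma,1}$ norm. For the nonlinear equation it is not. A soliton, for example, has a finite radius of analyticity but $\rho=\infty$. Our first result holds for every $f$, with no condition on size or sign.

\begin{thm}\label{conservation}
Let $\sigma>0$.
\begin{enumerate}
\item If $\phi\in G^{\sigma,1}$, then $N_\sigma(\phi)<\infty$.
\item If $u$ is a solution on $I$ and $N_\sigma(u(t))$ is finite for one $t\in I$, then it is finite for all $t\in I$.
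\end{enumerate}
Hence $\rho=\rho(u(t))$ is independent of $t$, and $\sigma(u(t))\le\rho$ for all $t\in I$.
\end{thm}

The second and main result says that this upper bound is attained in the limit when the solution disperses. Let $W(t)=e^{-t\partial_x^3}$. We say that $u$ \emph{scatters} to $u_+$ if $W(-t)u(t)\to u_+$ in $H^1$ as $t\to\infty$. We write $f=O(u^5)$ if $a_2=a_3=a_4=0$.

\begin{thm}\label{recovery}
Let $f=O(u^5)$, let $u_0\in G^{\sigma_0,1}$ with $\sigma_0>0$, and suppose that $u$ scatters to $u_+$. Then $u_+\in G^{\sigma_0,1}$, and there is $T$ such that
\[
u\in C([T,\infty);G^{\sigma_0,1}),\qquad \lim_{t\to\infty}\norm{u(t)-W(t)u_+}_{G^{\sigma_0,1}}=0.
\]
Moreover $\inf_{t\ge0}\sigma(u(t))>0$, and
\[
\lim_{t\to\infty}\sigma(u(t))=\sigma(u_+)=\rho\ge\sigma(u_0).
\]
\end{thm}

Together with the scattering theorems of Dodson \cite{Dod} and of Farah, Linares, Pastor and Visciglia \cite{FLPV}, this settles the question for the equations treated in \cite{BC}.

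\begin{cor}\label{defoc}
Let $f=-u^p$ with $p\ge5$ odd, and let $u_0\in G^{\sigma_0,1}$ be arbitrary. Then $u(t)\in G^{\sigma_0,1}$ for all large $|t|$, and
\[
\inf_{t\in\R}\sigma(u(t))>0,\qquad
\lim_{t\to+\infty}\sigma(u(t))=\lim_{t\to-\infty}\sigma(u(t))=\sup_{t\in\R}\sigma(u(t))=\rho.
\]
\end{cor}

Some positive lower bound is a fairly direct consequence of scattering: one cuts the time axis into finitely many pieces and gives up part of the strip on each. The content of Theorem \ref{recovery} is that nothing is given up in the end. This cannot be proved by keeping the solution in $G^{\sigma_0,1}$, because in the meantime it may really leave that space.

\begin{thm}\label{loss}
For every $f$ and every $\varepsilon\in(0,1]$ there is $u_0$, with compactly supported Fourier transform and $\norm{u_0}_{H^1}<\varepsilon$, such that $\sigma(u(t))\le\varepsilon$ for some $t\in(0,\varepsilon]$.
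\end{thm}

Thus no space $G^{\sigma,s}$ with $\sigma>0$ is invariant under \eqref{gkdv}. In the setting of Corollary \ref{defoc}, the radius of such a solution starts at $\infty$, falls to $\varepsilon$ or less, and tends to $\infty$ again.

Our last result allows solitons. A \emph{branch of solitons} is a $C^1$ family $Q_c$ of nonzero solutions of $Q''+f(Q)=cQ$, with $c$ in a compact subinterval of $(0,\infty)$, such that $Q_c$ and $\partial_cQ_c$ are holomorphic and $O(e^{-\mu|\Re z|})$ in some strip, uniformly in $c$, for some $\mu>0$. The usual solitons of $f=u^p$ are of this kind, and they have $\sigma(Q_c)=\pi/((p-1)\sqrt c)$. We say that $u$ \emph{resolves into solitons} if
\[
u(t,x)=\sum_{j=1}^JQ^j_{c_j(t)}(x-x_j(t))+r(t,x),\qquad t\ge0,
\]
for some branches $Q^1,\dots,Q^J$ and $C^1$ functions $c_j,x_j$, where:
\begin{itemize}
\item[(R1)] the $c_j$ tend to distinct limits $c_j^+$, $\dot x_j-c_j\to0$, and $\dot c_j,\ \dot x_j-c_j\in L^2(0,\infty)$;
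\item[(R2)] $W(-t)r(t)$ converges in $H^1$;
\item[(R3)] $\int_0^\infty\!\int e^{-\varepsilon|x-x_j(t)|}(r^2+r_x^2)\,dx\,dt<\infty$ for all $j$ and all $\varepsilon>0$.
\end{itemize}
This is soliton resolution, together with the time integrability that accompanies it in the theory of asymptotic stability \cite{MM,Tao}.

\begin{thm}\label{solitons}
Let $f=O(u^5)$ and $\sigma(u_0)>0$, and suppose that $u$ resolves into solitons. Then $\inf_{t\ge0}\sigma(u(t))>0$, and
\[
\liminf_{t\to\infty}\sigma(u(t))=\min\big\{\rho,\ \sigma(Q^1_{c_1^+}),\dots,\sigma(Q^J_{c_J^+})\big\}.
\]
\end{thm}

Theorem \ref{solitons} is conditional, since we do not prove that any solution resolves into solitons. Also, Theorems \ref{recovery} and \ref{solitons} do not cover quadratic, cubic or quartic terms in $f$.

The mechanism behind these results is simple. Analyticity in $x$ corresponds to Gevrey regularity of order three in $t$. In an analytic norm all the terms of the Leibniz formula have the same size. In a Gevrey norm of order greater than one the two extreme terms dominate, so the estimates are essentially linear and the type is not degraded. This property of Gevrey classes is classical. Gevrey regularity in time for \eqref{gkdv} is also known; see \cite{HHP}. The correspondence between space and time derivatives, and the Cauchy problem in the $x$ direction that we use in section \ref{solsec}, go back to Holmgren and Gevrey, and a nonlinear version is in \cite{LR}. Time derivatives were used to control Sobolev norms in \cite{PTV}. What appears to be new is that the type is exactly conserved and determines the asymptotic radius.

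Section \ref{spaces} collects the function spaces, and section \ref{timeder} contains the two estimates on time derivatives that drive the argument. Theorems \ref{conservation} and \ref{recovery} are proved in sections \ref{conssec} and \ref{recsec}. Theorem \ref{loss} follows from a universal bound in the strip, given in section \ref{univsec}. Theorem \ref{solitons} is proved in section \ref{solsec}.

\section{Function spaces}\label{spaces}

We normalize the Fourier transform so that $\widehat{\phi\psi}=\hat\phi*\hat\psi$. Space-time norms are taken over $I\times\R$, and in this section functions may be complex-valued. For short intervals we use
\begin{gather*}
\norm v_{X_0}=\norm v_{L^\infty_tH^1_x}+\norm{v_x}_{L^4_tL^\infty_x}+\norm{v_{xx}}_{L^\infty_xL^2_t}+\norm v_{L^2_xL^\infty_t},\\
\norm F_{Y_0}=\norm{F_x}_{L^1_tH^1_x}.
\end{gather*}

\begin{lem}\label{localest}
Let $I=[T,T+\delta]$ with $\delta\le1$. If $v_t+v_{xxx}=F_x$, then
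\[
\norm v_{X_0}\le C\norm{v(T)}_{H^1}+C\norm F_{Y_0}.
\]
Moreover, $\norm{v_1\cdots v_q}_{Y_0}\le C\delta^{1/2}\prod_i\norm{v_i}_{X_0}$ for $2\le q\le p$.
\end{lem}

\begin{proof}
For $F=0$, the first bound consists of the Strichartz, smoothing and maximal function estimates of \cite{KPV91}. The general case follows from Minkowski's inequality. For the product, estimate its first two derivatives in $L^2_{t,x}$. Pair a second derivative in $L^\infty_xL^2_t$ with a factor in $L^2_xL^\infty_t$, and pair two first derivatives in $L^4_tL^\infty_x$ and $L^\infty_tL^2_x$. Put the other factors in $L^\infty_{t,x}$.
\end{proof}

For intervals of any length we use
\begin{gather*}
\norm v_Z=\norm v_{L^5_xL^{10}_t}+\norm{v_x}_{L^5_xL^{10}_t},\qquad
\norm v_X=\norm v_{L^\infty_tH^1_x}+\norm v_Z,\\
\norm F_Y=\norm F_{L^1_xL^2_t}+\norm{F_x}_{L^1_xL^2_t}.
\end{gather*}

\begin{lem}\label{globalest}
Let $I$ have left endpoint $T$. If $v_t+v_{xxx}=F_x$, then
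\begin{equation}\label{lin}
\norm v_X+\norm{v_x}_{L^\infty_xL^2_t}+\norm{v_{xx}}_{L^\infty_xL^2_t}\le C\norm{v(T)}_{H^1}+C\norm F_Y.
\end{equation}
Moreover, for $5\le q\le p$,
\begin{equation}\label{prod}
\norm{v_1\cdots v_q}_Y\le C\sum_{\#E=5}\ \prod_{i\in E}\norm{v_i}_Z\prod_{i\notin E}\norm{v_i}_{L^\infty_tH^1_x},
\end{equation}
where $E$ runs over subsets of $\{1,\dots,q\}$. The constants do not depend on $I$.
\end{lem}

The bound \eqref{lin} is the linear estimate of the $L^2$-critical theory, applied to $v$ and to $v_x$; see \cite{KPV93,KKSV}. The bound \eqref{prod} is H\"older's inequality. If $F\in Y([T,\infty))$, then $\norm F_{Y([T',\infty))}\to0$ as $T'\to\infty$. Hence $W(-t)v(t)$ converges in $H^1$, and \eqref{lin} also holds with this limit in place of $v(T)$. On a bounded interval, Duhamel's formula shows that the $X_0$ and $X$ norms are finite for functions in $C^1(I;H^4)$.

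The operators $e^{\pm\sigma D}$ are complex translations. They are closed, they commute with $W(t)$, and they are multiplicative on $G^{\sigma,1}$. Also $\norm\phi_{G^{\sigma,1}}\sim\sum_\pm\norm{e^{\pm\sigma D}\phi}_{H^1}$. This gives the local theory in the following form; compare \cite{GK}.

\begin{lem}\label{lwp}
If $\norm{u_0}_{G^{\sigma,1}}\le M$, then $u\in C([-\delta,\delta];G^{\sigma,1})$, where $\delta>0$ depends only on $M$ and $f$. Consequently, for a solution on a compact interval $I$:
\begin{enumerate}
\item if $\sigma(u(t))>0$ for one $t$, then $\inf_I\sigma(u(t))>0$;
\item if $\sigma(u(t))>\ell$ for all $t\in I$, then $u\in C(I;G^{\ell',1})$ for some $\ell'>\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{localest}, the Picard iterates converge for complex $H^1$ data, for a time that depends on the norm. The operator $e^{\pm\sigma D}$ maps the iterates of $u_0$ to those of $e^{\pm\sigma D}u_0$. This proves the first claim. For (1), note that an analytic $\phi$ satisfies $\norm\phi_{G^{\sigma,1}}\le2\norm\phi_{H^1}$ when $\sigma$ is small. So we can cross $I$ in steps whose length depends only on $\sup_I\norm u_{H^1}$. Claim (2) follows by compactness.
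\end{proof}

\section{Estimates for time derivatives}\label{timeder}

By Stirling's formula,
\begin{equation}\label{stirling}
w_k\sim(1+k)^{1/4}\frac{\sigma^{3k}}{(3k)!}.
\end{equation}
The sum $\sum_kw_k^2\xi^{6k}$ is at least $1$, and it is the average of $e^{2\sigma\xi\zeta}$ over the sixth roots of unity $\zeta$. It is therefore comparable to $e^{2\sigma|\xi|}$, so
\begin{equation}\label{equiv}
\sum_{k\ge0}w_k^2\norm{\partial_x^{3k}\phi}_{H^1}^2\sim\norm\phi_{G^{\sigma,1}}^2.
\end{equation}

The first estimate shows that $\mathcal D_k$ is dominated by its linear part on $G^{\sigma,1}$.

\begin{lem}\label{jets}
If $\phi\in G^{\sigma,1}$, there is $C=C(f,\sigma,\phi)$ such that
\[
\norm{\mathcal D_k(\phi)-(-\partial_x^3)^k\phi}_{H^1}\le\frac Ck\,\frac{(3k)!}{\sigma^{3k}},\qquad k\ge1.
\]
\end{lem}

\begin{proof}
Consider an $n$-linear Fourier multiplier applied to $(u,\dots,u)$. Suppose that its symbol satisfies $|m|\le c\,\Xi^e$, where $\Xi$ is the sum of the absolute values of the input frequencies. Differentiate this expression along the flow. The Airy term produces an $n$-linear expression with symbol $i(\sum\xi_j^3)m$, which is bounded by $c\,\Xi^{e+3}$. The term $a_qu^q$ produces an $(n+q-1)$-linear expression with symbol
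\[
-ia_q\sum_{j=1}^n\eta_j\,m(\xi_1,\dots,\xi_{j-1},\eta_j,\xi_{j+q},\dots),\qquad \eta_j=\xi_j+\dots+\xi_{j+q-1}.
\]
This is bounded by $q|a_q|c\,\Xi^{e+1}$.

By induction, $\mathcal D_k(\phi)$ is the sum of $(-\partial_x^3)^k\phi$ and of terms that have undergone $l$ nonlinear steps, $1\le l\le k$. These have degree $n\le1+l(p-1)$ and symbols bounded by $c\,\Xi^{3k-2l}$. For each $l$, the constants $c$ add up to at most $\binom kl(\sum_q q|a_q|)^l$.

We have $\Xi^e\le e!\,\sigma^{-e}e^{\sigma\Xi}$. By Young's inequality, such a term has $H^1$ norm at most $c\,e!\,\sigma^{-e}(C\norm\phi_{G^{\sigma,1}})^n$ with $e=3k-2l$. Since $\binom kl\le k^l/l!$ and $(3k-2l)!\le(3k)!\,k^{-2l}$, the norm in the lemma is at most
\[
\sum_{l=1}^k\binom kl(3k-2l)!\,\sigma^{2l-3k}C^{l}\le\frac{(3k)!}{\sigma^{3k}}\sum_{l\ge1}\frac{(C\sigma^2/k)^l}{l!}.\qedhere
\]
\end{proof}

The second estimate is the reason that no radius is lost. For a sequence $A=(A_k)_{k\ge0}$ of nonnegative numbers, put
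\[
\Sigma_k(A)=\sum_{q=2}^{p+1}\ \sum_{\substack{k_1+\dots+k_q=k\\ 0\le k_i<k}}\frac{k!}{k_1!\cdots k_q!}\,A_{k_1}\cdots A_{k_q}.
\]
This depends only on $A_0,\dots,A_{k-1}$.

\begin{lem}\label{sequence}
Let $0\le A_k,B_k<\infty$, and suppose that $A_k\le B_k+C\Sigma_k(A)$ for $k\ge2$. If $(w_kB_k)\in\ell^2$, then $(w_kA_k)\in\ell^2$. No smallness of $C$, $A_0$ or $A_1$ is required.
\end{lem}

\begin{proof}
Put $b_k=w_kA_k$, $\beta_k=w_kB_k$ and $\beta=\sup_k\beta_k$. Let $\Gamma=k!/\prod k_i!$. Since $(3k)!/\prod(3k_i)!\ge\Gamma^3$ and $1+k\le\prod(1+k_i)$, it follows from \eqref{stirling} that
\[
\Gamma\,\frac{w_k}{w_{k_1}\cdots w_{k_q}}\le C\,\Gamma^{-2}.
\]
By symmetry we may take $k_1$ to be the largest index. Put $j=k-k_1$ and $\kappa=(p+1)/p$. Then $1\le j\le k/\kappa$. Hence $\Gamma\ge\binom kj\ge k$, and also $\Gamma\ge(k/j)^j\ge\kappa^j$. For each $j$ there are $O((1+j)^{p+1})$ tuples, and $\sum_j(1+j)^{p+1}\kappa^{-j/2}<\infty$. Therefore
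\begin{equation}\label{rec}
b_k\le\beta_k+\frac{C_1}k\max\ \kappa^{-j/2}\,b_{k_1}\cdots b_{k_q},\qquad k\ge2,
\end{equation}
where the maximum is over these tuples.

First we obtain a crude bound. Let $M=\max(1,b_0,2\beta)$, and choose $L\ge1$ so that $b_k\le ML^k$ for all $k\le2C_1M^{p+1}+2$. By \eqref{rec} and induction, the same bound holds for all $k$.

Next we improve $L$. Suppose that $b_k\le ML^k$ for all $k$, with some $M,L\ge1$. Put $L'=\max(1,L\kappa^{-1/2})$ and $m_k=\max_{l\le k}b_l/L'^{\,l}$. In \eqref{rec} we use
\[
b_{k_1}\le m_{k-1}L'^{\,k-j},\qquad \kappa^{-j/2}b_{k_2}\cdots b_{k_q}\le M^pL'^{\,j}.
\]
This gives $b_k/L'^{\,k}\le\beta+C_1M^pk^{-1}m_{k-1}$. So for large $k$ we have $m_k\le\max(m_{k-1},\beta+m_{k-1}/2)$, and $(m_k)$ is bounded. Thus $L$ may be replaced by $L'$, at the cost of a larger $M$.

After finitely many such steps $L=1$, so $(b_k)$ is bounded. Then \eqref{rec} gives $b_k\le\beta_k+C/k$.
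\end{proof}

\section{Proof of Theorem \ref{conservation}}\label{conssec}

By Lemma \ref{jets} and \eqref{stirling}, the nonlinear part of $\mathcal D_k(\phi)$ contributes $O(k^{-3/4})$ to $w_k\norm{\mathcal D_k(\phi)}_{H^1}$. This is square summable, so (1) follows from \eqref{equiv}.

For (2) we may assume that $I$ is compact. The equation is invariant under $(t,x)\mapsto(-t,-x)$, so it suffices to go forward in time. For $k\ge1$ the function $v_k=\partial_t^ku$ satisfies
\begin{equation}\label{vk}
\partial_tv_k+\partial_x^3v_k=-\partial_x\Big(f'(u)v_k+\sum_{q=2}^pa_q\sum_{\substack{k_1+\dots+k_q=k\\ k_i<k}}\frac{k!}{k_1!\cdots k_q!}\,v_{k_1}\cdots v_{k_q}\Big).
\end{equation}
The $X_0$ norm of $u$ is bounded uniformly over the subintervals of $I$ of length at most one. Hence there is $\delta>0$, independent of $k$, such that on any $[T,T+\delta]\subset I$ the term $f'(u)v_k$ contributes at most $\frac12\norm{v_k}_{X_0}$ in Lemma \ref{localest}. The finite numbers $A_k=\norm{v_k}_{X_0}$ then satisfy
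\[
A_k\le C\norm{v_k(T)}_{H^1}+C\Sigma_k(A).
\]
If $N_\sigma(u(T))<\infty$, Lemma \ref{sequence} shows that $N_\sigma(u(t))$ is bounded on $[T,T+\delta]$. Finitely many such intervals cover $I$. \qed

\section{Proof of Theorem \ref{recovery}}\label{recsec}

Let $\sigma>0$ be any number with $N_\sigma(u_0)<\infty$. By Theorem \ref{conservation}, $\sigma=\sigma_0$ is allowed.

\subsection{Uniform bounds on the time derivatives}\label{unif}
Since $u$ scatters, it is bounded in $H^1$. Also $W(t-T)u(T)$ tends to zero in $Z([T,\infty))$ as $T\to\infty$, because this is true of $W(t)u_+$. Lemma \ref{globalest} gives
\[
\norm u_{Z([T,T'])}\le o(1)+C\norm u_{Z([T,T'])}^5,
\]
uniformly in $T'>T$. By continuity in $T'$, we get $\norm u_{Z([T,\infty))}\to0$.

When \eqref{prod} is applied to $f'(u)v_k$, each term has at least four factors $\norm u_Z$. So we can fix $T$, independent of $k$, such that $f'(u)v_k$ contributes at most $\frac12\norm{v_k}_X$ in \eqref{lin}. We apply \eqref{lin} to \eqref{vk} on $[T,T']$, absorb this term, and let $T'\to\infty$. By induction the numbers $A_k=\norm{v_k}_{X([T,\infty))}$ are finite, and
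\[
A_k\le C\norm{v_k(T)}_{H^1}+C\Sigma_k(A).
\]
Theorem \ref{conservation} gives $N_\sigma(u(T))<\infty$. Hence $(w_kA_k)\in\ell^2$ by Lemma \ref{sequence}.

\subsection{The scattering state}
The right side of \eqref{vk} is the $x$-derivative of a function in $Y([T,\infty))$. So $W(-t)v_k(t)$ converges in $H^1$ to some $\phi_k$, and $\phi_0=u_+$. Furthermore
\[
\frac d{dt}\big(W(-t)v_k\big)=W(-t)(v_{k+1}+\partial_x^3v_k)\longrightarrow\phi_{k+1}+\partial_x^3\phi_k\quad\text{in }H^{-2}.
\]
If a function and its derivative both converge at infinity, the derivative tends to zero. Thus $\phi_k=(-\partial_x^3)^ku_+$, and $\norm{\partial_x^{3k}u_+}_{H^1}\le A_k$. By \eqref{equiv},
\[
u_+\in G^{\sigma,1}.
\]

\subsection{Return to the Gevrey space}\label{return}
In this subsection we use only that $u_+\in G^{\sigma,1}$. For complex $\phi\in H^1$, consider
\begin{equation}\label{final}
v(t)=W(t)\phi+\int_t^\infty W(t-s)\,\partial_xf(v(s))\,ds.
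\end{equation}
Work on $[T',\infty)$, in the set where $\norm v_X\le C\norm\phi_{H^1}+1$ and $\norm v_Z\le\eta$. There \eqref{prod} gives
\[
\norm{f(v)}_Y\le C_\phi\eta^5,\qquad\norm{f(v)-f(\tilde v)}_Y\le C_\phi\eta^4\norm{v-\tilde v}_X.
\]
Take $\eta$ small, and then take $T'$ so large that $\norm{W(t)\phi}_Z\le\eta/2$. The Picard iterates for \eqref{final} then converge in $X$, and the limit scatters to $\phi$.

Apply this, with a common $T'$, to the three data $u_+$ and $e^{\pm\sigma D}u_+$. By induction, $e^{\pm\sigma D}$ maps the iterates of $u_+$ to those of $e^{\pm\sigma D}u_+$. Hence the solution $v$ with $\phi=u_+$ lies in $C([T',\infty);G^{\sigma,1})$, and $W(-t)v(t)\to u_+$ in $G^{\sigma,1}$. The function $u$ also solves \eqref{final} with $\phi=u_+$, and its $Z$ norm is small near infinity. So the Lipschitz bound above shows that $u=v$ for large $t$.

\subsection{Conclusion}
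Taking $\sigma=\sigma_0$ gives the first assertion of the theorem. The argument above also gives $\sigma(u_+)\ge\rho$, and subsection \ref{return} gives $\liminf\sigma(u(t))\ge\sigma(u_+)$. Since $\sigma(u(t))\le\rho$ for all $t$, the limit exists and equals $\sigma(u_+)=\rho$. Lemma \ref{lwp}(1) bounds the radius from below on the remaining compact interval. \qed

\begin{proof}[Proof of Corollary \ref{defoc}]
By conservation of mass and energy, the solution is global and bounded in $H^1$. For odd $p>5$, every $H^1$ solution scatters in $H^1$ in both time directions \cite{FLPV}. For $p=5$, every $L^2$ solution belongs to $L^5_xL^{10}_t(\R^2)$ \cite{Dod}. In that case, on $[T,T']$,
\[
\norm u_X\le C\norm{u(T)}_{H^1}+C\norm u_{L^5_xL^{10}_t}^4\norm u_X.
\]
So $u\in X([T,\infty))$ for large $T$, and $u$ scatters in $H^1$. Now apply Theorem \ref{recovery} to $u(t,x)$ and to $u(-t,-x)$.
\end{proof}

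\section{A universal bound and the proof of Theorem \ref{loss}}\label{univsec}

A solution that is analytic in a strip for an interval of time cannot be large in that strip, whatever its initial Gevrey norm. The proof uses the classical device of maximizing a weighted supremum, as in Bloch's theorem.

\begin{lem}\label{universal}
Let $u$ be a solution on a compact interval $I$ of positive length, with $|u|\le A$ on $I\times\R$. Suppose that $\sigma(u(t))>\ell>0$ for all $t\in I$. Then
\[
M(y):=\sup\{|u(t,z)|:t\in I,\ |\Im z|\le y\}\le C(\ell-y)^{-\nu},\qquad0\le y<\ell.
\]
Here $\nu$ depends only on $f$, and $C$ depends only on $f$, $A$, $\ell$ and $|I|$.
\end{lem}

\begin{proof}
By Lemma \ref{lwp}(2), $u$ is bounded and satisfies the equation for $|\Im z|\le\ell$. Assume that $u\ne0$. By the three lines theorem and the symmetry $u(t,\bar z)=\overline{u(t,z)}$, the function $\log M$ is convex, and $M(y)$ is the supremum over the line $\Im z=y$.

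Let $\nu\ge4$ be a large integer, and let $y_*$ maximize $(\ell-y)^\nu M(y)$ on $[0,\ell]$. Put $d=\ell-y_*$ and $M_*=M(y_*)$. We must bound $d^\nu M_*$. By maximality,
\begin{equation}\label{doubling}
M(y_*+sd)\le(1-s)^{-\nu}M_*,\qquad -y_*/d\le s<1.
\end{equation}
If $y_*\le\ell/4$, then $M(\ell/2)\le2^\nu M(\ell/4)\le2^\nu(A\,M(\ell/2))^{1/2}$. Hence $M_*\le4^\nu A$, and we are done.

So let $y_*>\ell/4$. Put $y_\pm=y_*\pm d/4$ and $\theta=(4/5)^{2\nu}$. We claim that $M_*<\Lambda d^{-2}$ for a large constant $\Lambda=\Lambda(f,\nu,\ell,|I|)$, which is enough. Suppose not. Write the equation as
\begin{equation}\label{flux}
u_t=\partial_z(g-a_pu^p),\qquad g=-u_{zz}-f(u)+a_pu^p.
\end{equation}
By \eqref{doubling}, $M(y_*+d/\nu)\le4M_*$. If $\Lambda$ is large, Cauchy's estimate therefore gives
\[
|g|\le C_{f,\nu}(d^{-2}M_*+M_*^{p-1})\le\theta M_*^p\qquad\text{for }|\Im z|\le y_*.
\]
Also $M(y_-+d/\nu)\le3(4/5)^\nu M_*$. Since $p\ge2$, we get
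\begin{equation}\label{lowline}
|g-a_pu^p|\le C_f\theta M_*^p,\qquad|u_t|\le C_f\nu\theta M_*^p/d\qquad\text{for }|\Im z|\le y_-.
\end{equation}

Choose $(t_0,z_0)$ with $\Im z_0=y_*$ and $|u(t_0,z_0)|\ge M_*/2$. Put $\tau=dM_*^{1-p}$. For large $\Lambda$ we have $\tau\le|I|/2$, so there is an interval $I'\subset I$ of length $\tau$ with $t_0$ as an endpoint. For $t\in I'$, the difference $u(t,\cdot)-u(t_0,\cdot)$ is bounded by $C_f\nu\theta M_*$ on $\Im z=y_-$, and by $2(4/3)^\nu M_*$ on $\Im z=y_+$. By the three lines theorem,
\[
|u(t,z)-u(t_0,z)|\le\epsilon_\nu M_*\quad\text{for }|\Im z|\le y_*,\qquad\epsilon_\nu=(2C_f\nu)^{1/2}(64/75)^{\nu/2}.
\]

Now integrate \eqref{flux} over $t\in I'$ and over the segment from $z_0-id/4$ to $z_0$. Using \eqref{lowline} at the lower end, and $dM_*=\tau M_*^p$, we obtain
\[
|a_p|(2^{-p}-p\epsilon_\nu)\,\tau M_*^p\le\Big|a_p\int_{I'}u(t,z_0)^p\,dt\Big|\le\big(\tfrac14\epsilon_\nu+(C_f+1)\theta\big)\,\tau M_*^p.
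\]
Both $\epsilon_\nu$ and $\theta$ tend to zero as $\nu\to\infty$. So this is impossible if $\nu$ is large in terms of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
Let $\hat\chi\in C_c^\infty$ be even, nonnegative and nonzero, and let $u_0=N^{-2}\cos(Nx)\chi(x)$. Then $\norm{u_0}_{H^1}\to0$ as $N\to\infty$. By Lemma \ref{localest}, for large $N$ the solution exists on $[0,1]$ and satisfies $|u|\le1$. If $\sigma(u(t))>\varepsilon$ on $[0,\varepsilon]$, then Lemma \ref{universal} bounds
\[
u_0(i\varepsilon/2)=N^{-2}\cosh(N\varepsilon/2)\,\chi(i\varepsilon/2)
\]
independently of $N$. This is false for large $N$.
\end{proof}

\section{Proof of Theorem \ref{solitons}}\label{solsec}

We first repeat the argument of subsection \ref{unif} in the presence of solitons. We then pass from time derivatives to analyticity by solving the equation in the $x$ direction.

\subsection{A linear estimate}
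By (R1) there is $c_0>0$ such that $\dot x_j\ge2c_0$ for all large $t$. We consider only such times. Fix $\varepsilon>0$ with $\varepsilon^2\le c_0$ and $\varepsilon\le\mu/2$, and put
\[
\omega(t,x)=\sum_j\operatorname{sech}\big(\varepsilon(x-x_j(t))\big),\qquad\psi(t,x)=1+\int_{-\infty}^x\omega(t,x')\,dx'.
\]
Then $\psi\sim1$, $\psi_t+\psi_{xxx}\le-c_0\omega$ and $\omega\in L^\infty_xL^2_t$. Define
\[
\norm v_{K^m}=\norm{\omega^{1/2}v}_{L^2_tH^m_x},\qquad\norm g_{K^*}=\norm{\omega^{-1/2}g}_{L^2_{t,x}}.
\]
All $x$-derivatives of $\log\omega$ are bounded, so $\partial_x$ maps $K^m$ to $K^{m-1}$.

\begin{lem}\label{kato}
If $v_t+v_{xxx}=F_x+g$ on $[T,T']$, with $v(T)$, $F$ and $g$ smooth in $x$, then
\[
\norm v_X+\norm v_{K^2}\le C\big(\norm{v(T)}_{H^1}+\norm F_Y+\norm g_{K^*}\big),
\]
with $C$ independent of $T$ and $T'$.
\end{lem}

\begin{proof}
If $z_t+z_{xxx}=h$, Kato's identity \cite{Kato} gives
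\begin{equation}\label{katoid}
\frac d{dt}\int\psi z^2+\int\omega(3z_x^2+c_0z^2)\le2\int\psi zh.
\end{equation}
We use this with $z=v$ and with $z=v_x$. By linearity it is enough to treat two cases.

Suppose that $g=0$. The $X$ norm is then controlled by \eqref{lin}. After an integration by parts, the time integral of the right side of \eqref{katoid} is at most
\[
C\norm F_Y\big(\norm{z_x}_{L^\infty_xL^2_t}+\norm{\omega z}_{L^\infty_xL^2_t}\big).
\]
We have $\norm{\omega v}_{L^\infty_xL^2_t}\le C\norm v_{L^\infty_{t,x}}$, and the other norms are also controlled by \eqref{lin}. This bounds $\norm v_{K^2}$.

Suppose that $F=0$ and $v(T)=0$. The time integral of the right side of \eqref{katoid} is at most $C\norm g_{K^*}\norm v_{K^2}$, after an integration by parts when $z=v_x$. This bounds $v$ in $L^\infty_tH^1_x\cap K^2$. It remains to bound $\norm v_Z$. With $h=0$, \eqref{katoid} gives $\norm{W(t)\phi}_{K^1}\le C\norm\phi_{L^2}$. By duality,
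\[
\Big\Vert\int_T^{T'}W(-s)g(s)\,ds\Big\Vert_{H^1}\le C\norm g_{K^*}.
\]
By \eqref{lin}, the operator $g\mapsto\int_T^{T'}W(t-s)g(s)\,ds$ is thus bounded from $K^*$ to $Z$. The Christ-Kiselev lemma \cite{CK}, in the mixed-norm form of \cite{MR}, says that a bound from $L^2_{t,x}$ to $L^a_xL^b_t$ with $\min(a,b)>2$ survives the restriction to $s<t$. We apply it with $(a,b)=(5,10)$.
\end{proof}

\subsection{Uniform bounds on the time derivatives}
Let $\Phi_k$ be the polynomial with $\partial_t^kf(u)=\Phi_k(u,\dots,\partial_t^ku)$. Put
\[
R^j_k=(-c_j\partial_x)^kQ^j_{c_j}(x-x_j),\qquad R_k=\sum_jR_k^j,\qquad r_k=\partial_t^ku-R_k.
\]
Write $\mathbf R=(R_k)$, $\mathbf R^j=(R^j_k)$ and $\mathbf r=(r_k)$, and define
\begin{gather*}
m_k=\partial_tR_k-R_{k+1},\qquad e_k=\Phi_k(\mathbf R)-\sum_j\Phi_k(\mathbf R^j),\\
\Psi_k=\Phi_k(\mathbf R+\mathbf r)-\Phi_k(\mathbf R)-\Phi_k(\mathbf r).
\end{gather*}
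Each soliton satisfies $R^j_{k+1}+\partial_x^3R^j_k+\partial_x\Phi_k(\mathbf R^j)=0$. Hence
\begin{align}
r_{k+1}+\partial_x^3r_k&=-\partial_x\big(\Phi_k(\mathbf r)+\Psi_k+e_k\big),\label{ell}\\
\partial_tr_k+\partial_x^3r_k&=-\partial_x\big(\Phi_k(\mathbf r)+\Psi_k+e_k\big)-m_k.\label{evol}
\end{align}

Every monomial of $e_k$ involves two different solitons, and these separate linearly in time. So Cauchy's estimates and (R1) give numbers $h_k=C^{k+1}k!\ge1$, a constant $\gamma>0$ and a function $\lambda\in L^2$ such that
\[
|R_k|+|\partial_xR_k|\le h_k\omega,\qquad|e_k|+|\partial_xe_k|\le h_ke^{-\gamma t}\omega,\qquad|m_k|\le h_k\lambda(t)\omega.
\]
Every monomial $\Pi$ of $\Psi_k$ has at least one factor $R_l$ and at least one factor $r_l$. If $r_{k_1}$ is any one of the latter, then
\begin{equation}\label{mixed}
\norm{\partial_x\Pi}_{K^*}\le C\norm{r_{k_1}}_{K^1}\prod_{\text{other }r_l}\norm{r_l}_{L^\infty_tH^1_x}\prod_{R_l}h_l.
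\end{equation}
We apply Lemma \ref{kato} to \eqref{evol}, with $F=-\Phi_k(\mathbf r)$ and the remaining terms as $g$.

Take $k=0$ first. By (R2), $r_0=r$ is bounded in $H^1$. By (R3) and \eqref{mixed}, the norm $\norm g_{K^*}$ on $[T,\infty)$ tends to zero as $T\to\infty$. The continuity argument of subsection \ref{unif} then shows that $r\in X\cap K^2$ and $\norm r_{Z([T,\infty))}\to0$. Fix a large $T$.

Now let $k\ge1$, and put $A_k=\norm{r_k}_X+\norm{r_k}_{K^2}+h_k$. We work on $[T,T']$ and let $T'\to\infty$ at the end. The monomials contribute as follows.
\begin{itemize}
\item Those with all indices less than $k$ contribute at most $C\Sigma_k(A)$.
\item Those containing $R_k$ contribute at most $Ch_k$.
\item The term $f'(r)r_k$ contributes at most $A_k/4$, by the choice of $T$.
\item The monomials of $\Psi_k$ containing $r_k$ contribute at most $C\norm{r_k}_{K^1}$.
\end{itemize}
For the last of these, interpolation gives
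\[
C\norm{r_k}_{K^1}\le\tfrac14\norm{r_k}_{K^2}+C'\norm{r_k}_{K^{-1}}.
\]
We estimate $r_k$ in $K^{-1}$ by \eqref{ell} with $k-1$ in place of $k$, putting one factor $r_l$ of each monomial in $K^0$. This gives
\[
\norm{r_k}_{K^{-1}}\le CA_{k-1}+C\sum_{q=2}^p\ \sum_{k_1+\dots+k_q=k-1}\frac{(k-1)!}{k_1!\cdots k_q!}A_{k_1}\cdots A_{k_q}.
\]
For $k=1$ the right side involves only $A_0$. For $k\ge2$ it is at most $C\Sigma_k(A)$, as one sees by appending the factor $A_1\ge1$ to each term. Thus all the $A_k$ are finite on $[T,\infty)$, and
\[
A_k\le C\norm{\partial_t^ku(T)}_{H^1}+Ch_k+C\Sigma_k(A),\qquad k\ge2.
\]
By Theorem \ref{conservation} and Lemma \ref{sequence}, $(w_kA_k)\in\ell^2$ for every $\sigma<\rho$.

We record a consequence. For a sequence $g=(g_k)$ put
\[
|g|_s=\sum_{k\ge0}\frac{s^{3k}}{(3k)!}|g_k|.
\]
This norm is submultiplicative for the Leibniz product $(g\tilde g)_k=\sum_l\binom klg_l\tilde g_{k-l}$, because $\binom kl\le\binom{3k}{3l}$. Using \eqref{ell} to estimate $\partial_x^3r_k$, we therefore get
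\begin{equation}\label{h3}
\sum_k\frac{s^{3k}}{(3k)!}\sup_{t\ge T}\norm{r_k(t)}_{H^3}<\infty,\qquad s<\rho.
\end{equation}
Repeated use of \eqref{ell} shows that each $r_k$ is bounded in every $H^m$. By (R2), $\norm{r(t)}_{L^\infty}\to0$. Interpolation, \eqref{ell} and induction on $k$ then give $\norm{r_k(t)}_{W^{m,\infty}}\to0$ for all $k$ and $m$. By \eqref{h3} and dominated convergence,
\begin{equation}\label{small}
\lim_{t\to\infty}\sum_k\frac{s^{3k}}{(3k)!}\norm{r_k(t)}_{W^{2,\infty}}=0,\qquad s<\rho.
\end{equation}

\subsection{The lower bound}
Fix $\ell<s<\rho$ with $0<\ell<\min_j\sigma(Q^j_{c_j^+})$. Given $t$ and $x_0\in\R$, consider the sequence $U(z)=(\partial_t^ku(t,x_0+z))_k$. Let $\mathsf S$ be the shift, $(\mathsf Sg)_k=g_{k+1}$. With $f$ evaluated using the Leibniz product,
\begin{equation}\label{side}
U'''+\mathsf SU+f(U)'=0.
\end{equation}
This system determines the Taylor coefficients at $0$ of every component from the data
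\[
\mathbf d=(d_0,d_1,d_2)=\big(U,\,U',\,U''+f(U)\big)\big|_{z=0}.
\]
Its integral form is
\begin{equation}\label{volt}
U(z)=\sum_{i=0}^2E_i(z)d_i-\int_0^zE_1(z-\zeta)f(U(\zeta))\,d\zeta,\qquad
E_i(z)=\sum_{n\ge0}\frac{z^{3n+i}(-\mathsf S)^n}{(3n+i)!}.
\end{equation}
By the binomial theorem,
\begin{equation}\label{prop}
|E_i(z)g|_{s'}\le|z|^i\,|g|_{s'+|z|}.
\end{equation}

Let $x_j(t)$ be the center nearest to $x_0$, and let
\[
U^*(z)=\big((-c_j^+\partial_z)^kQ^j_{c_j^+}(x_0-x_j(t)+z)\big)_k.
\]
This solves \eqref{side}, with data $\mathbf d^*$ say. By Cauchy's estimates, $|U^*(z)|_s$ is bounded for $|z|<\ell$, uniformly in $t$ and $x_0$. Comparing Taylor series shows that $U^*$ also solves \eqref{volt}. By \eqref{small}, the convergence of the $c_j$ and the separation of the solitons,
\[
\sup_{x_0\in\R}|\mathbf d-\mathbf d^*|_s\to0\qquad\text{as }t\to\infty.
\]

We solve \eqref{volt} in the form $U^*+V$. The components of $V$ are holomorphic in the disc $|z|<\ell$, and we use the norm
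\[
\norm V=\sup_{|z|<\ell}e^{-\Lambda|z|}\,|V(z)|_{s-|z|}.
\]
On the ball $\norm V\le e^{-\Lambda\ell}$ we have $|V(z)|_{s-|z|}\le1$. Integrate along rays and use \eqref{prop} and the algebra property. The integral term in \eqref{volt} is then Lipschitz on this ball with constant $C/\Lambda$. Fix $\Lambda=2C$. If $|\mathbf d-\mathbf d^*|_s$ is small, the contraction principle gives a solution with
\begin{equation}\label{stab}
|V(z)|_{s-|z|}\le C'|\mathbf d-\mathbf d^*|_s,\qquad|z|<\ell.
\end{equation}
Termwise differentiation shows that $U^*+V$ solves \eqref{side} with data $\mathbf d$. So its zeroth component has the same Taylor series as $u(t,x_0+\cdot)$, which is real analytic by Lemma \ref{lwp}(1).

Therefore, for large $t$, the function $u(t)$ extends to a bounded holomorphic function on $S_\ell$. When $|x_0|$ is large, $|\mathbf d|_s$ is itself small, and we may take $U^*=0$. Then \eqref{stab} gives $|u(t,x_0+iy)|\le C'|\mathbf d|_s$ for $|y|<\ell$. The right side is square integrable in $x_0$, by \eqref{h3} and the decay of the solitons. Hence $\sigma(u(t))\ge\ell$ for all large $t$. This proves the lower bound for the $\liminf$, and Lemma \ref{lwp}(1) gives $\inf_{t\ge0}\sigma(u(t))>0$.

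\subsection{The upper bound}
Theorem \ref{conservation} gives $\sigma(u(t))\le\rho$. Suppose that $\sigma(u(t))>\ell$ for all large $t$, and let $y<\ell$. By Lemma \ref{universal}, applied on unit intervals, $u(t)$ is bounded on $S_y$ uniformly for large $t$. On the real line, $u(t,x_j(t)+\cdot)$ converges locally uniformly to $Q^j_{c_j^+}$. By Montel's theorem, $Q^j_{c_j^+}$ extends to a bounded holomorphic function on $S_y$. It decays exponentially on $\R$, so by the two-constants theorem it decays exponentially in every smaller strip. Thus $\sigma(Q^j_{c_j^+})\ge\ell$ for each $j$, which completes the proof. \qed

\end{document}
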